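# Homotopy invariance and the cohomology of stable forms on supermanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voronov constructed complexes of stable $r|s$-forms on a supermanifold, with $r\in\mathbb Z$, and proved Cartan's identity for them. He left open their functoriality, their homotopy invariance and the cohomology of a point. We extend Cartan's identity from flows to arbitrary homotopies of admissible maps. We then compute the cohomology of everywhere defined stable forms on every supermanifold, in every degree. We also prove a de Rham theorem and a Poincaré lemma for forms with singularities.

## 1. Introduction

Let $M$ be a smooth supermanifold of dimension $n|m$ with underlying manifold $M_0$. Let $E\to M_0$ be the rank $m$ bundle of odd tangent spaces, so that $M\cong\Pi E$ by Batchelor's theorem [Ba]. For $0\le s\le m$, let $G_s(M)$ be the bundle of $s$-planes in $E$.

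The argument of an $r|s$-form determines a point of $G_s(M)$. For open $U\subset G_s(M)$, write $\mathbf\Omega^{r|s}(M,U)$ for the stable forms defined and smooth over $U$, and $H^{r|s}(M,U)$ for their cohomology. We omit $U$ when $U=G_s(M)$. This is the original setting of the theory [V2, §1]; smaller $U$ allow forms with poles. As in [V2], forms are of the *first kind* or the *second kind*, according as they transform by $\operatorname{Ber}g$ or by $\operatorname{Ber}g\cdot\operatorname{sign}\det g_{11}$.

### Previously known results

* For $r\ge0$, Voronov and Zorich [VZ, V1] constructed pull-backs, proved homotopy invariance after an ad hoc augmentation, and obtained an Atiyah–Hirzebruch spectral sequence. They gave lower bounds for its coefficients $H^{r|s}(\mathbb R^{0|m})$.
* Voronov [V2] introduced stable forms. He noted that a complete calculation of the cohomology was not available, and suggested that there might be cohomology in negative degrees.
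* The main theorem of [V3] is the identity $d\,e(X)+e(X)\,d=\delta_X$ on stable forms. Section 3 of that paper poses the problems of functoriality, of a homotopy identity for arbitrary maps, and of the point cohomology.
* The cases $s=0$ and $s=m$ are differential and integral forms. They compute the cohomology of $M_0$; see [CNR].
* Belopolsky [Be] suggested that the cohomology of singular forms is independent of $s$, and checked this on $S^{1|1}$. The local cohomology of delta-function forms attached to a coordinate system is computed in [CDGM].
* Ekanayaka and Shemyakova [ES] identified $1|1$-forms at a point with closed 1-forms on a projective superspace. For the cohomology they still report only the lower bounds of [VZ, V1].

### New results

A *morphism of pairs* $f:(M',U')\to(M,U)$ is a smooth map whose differential takes each plane in $U'$ isomorphically onto a plane in $U$. For example, a map that is injective on odd tangent spaces (a "proper" map in [V2]) is a morphism for the full Grassmann bundles. A *homotopy* is a morphism $\mathbf f:(M'\times\mathbb R,U'\times\mathbb R)\to(M,U)$. Put $f_t=\mathbf f\circ i_t$, where $i_t$ is the inclusion at time $t$.

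**Theorem A.** *For either kind, the pull-back of forms of degree $r\ge0$ extends functorially to all $r\in\mathbb Z$. It commutes with $d$, with multiplication by differential forms, and with contraction by related vector fields. For every homotopy,*
$$\frac{d}{dt}f_t^*=d\,h_t+h_t\,d,\qquad h_t=i_t^*\,e(\partial_t)\,\mathbf f^*.$$
*In particular, $H^{r|s}(M,U)$ is homotopy invariant, with no augmentation.*

For the flow of an even vector field $X$ one has $h_0=e(X)$, and the formula is the identity of [V3].

Ordinary cohomology has real coefficients unless indicated, and $\mathrm{or}_E$ is the orientation local system of $E$.

**Theorem B.** *For every $M$ and every $r\in\mathbb Z$, the space $H^{r|s}(M)$ is as follows.*

| kind | range of $s$ | cohomology in degree $r$ |
|---|---|---|
| first | $s=0$; $s=m$; or $s=1$, $m\ge3$ | $H^r(M_0)$ |
| first | $2\le s\le m-2$ | $0$ (all everywhere defined forms vanish) |
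| first | $s=m-1$, with $m=2$ or $m$ odd | $H^r(\mathbb P(E^*))$ |
| first | $s=m-1$, with $m\ge4$ even | $H^r(\mathbb P(E^*))\oplus H^{r-m+2}(M_0;\mathrm{or}_E)$ |
| second | $s=0$ | $H^r(M_0)$ |
| second | $0<s<m$, $s$ odd | $0$ |
| second | $0<s<m$, $s$ even | $H^{r-s}(M_0)\oplus H^{r-s+1}(M_0)$ |
| second | $s=m$ | $H^r(M_0;\mathrm{or}_E)$ |

Thus $H^{r|s}(M)=0$ for $r<0$. The cohomology also depends on more than $M_0$, $m$ and $\mathrm{or}_E$, because it detects the Euler class of $E$. For instance, $\mathbb P(T^*S^2)$ is a finite quotient of $S^3$, so for the first kind
$$H^{2|1}(\Pi TS^2)=0,\qquad H^{2|1}(S^2\times\mathbb R^{0|2})=\mathbb R .$$

**Theorem C.** *For forms of the first kind:*

1. *Let $E''\subset E$ be a subbundle of corank $s$, and let $U$ consist of the planes complementary to it. Then $H^{r|s}(M,U)\cong H^r(M_0)$ for all $r$.*
2. *The complex of sheaves $\mathbf\Omega^{\bullet|s}$ on $G_s(M)$ is exact in every degree $r\ne0$. Its cohomology sheaf in degree $0$ is the constant sheaf $\mathbb R$.*

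*For the second kind, the coefficients are twisted by $\mathrm{or}_{E/E''}$ in (1), and by the orientation sheaf of the tautological bundle in (2).*

Part (1) confirms Belopolsky's expectation for forms with arbitrary singularities along a fixed Schubert divisor. Theorem B shows that the corresponding statement fails for everywhere defined forms.

My account of [VZ, V1] follows the summaries in [V2, V3, ES]. I claim no priority for individual nonzero classes, which may occur among the lower bounds of [VZ, V1]. The new content of Theorem B is the complete determination.

## 2. Definitions and quoted results

A tilde denotes parity, and repeated indices are summed.

A *straight form* of degree $r|s$, with $r\ge0$, is a function $L(x,v)$ of a point and of $r$ even and $s$ odd tangent vectors $v_F$, written as rows. It satisfies
$$L(x,gv)=\operatorname{Ber}g\cdot L(x,v),\qquad
\frac{\partial^2L}{\partial v_F^A\partial v_G^B}+(-1)^{\tilde F\tilde G+(\tilde F+\tilde G)\tilde B}\frac{\partial^2L}{\partial v_G^A\partial v_F^B}=0. \tag{1}$$
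The odd–odd block of $v$ has rank $s$, and its row span is the associated point of $G_s(M)$.

A *mixed form* is a function $\mathcal L(x,p,w)$ of $a$ even and $b$ odd covectors on $T_xM\oplus\mathbb R^{k|l}$, with values in Berezin volume forms. The covectors are the columns of a matrix $P=\binom pw$ with rows $p_A,w_F$. One requires
$$\mathcal L(ph,wh)=\mathcal L(p,w)\operatorname{Ber}h,\qquad \mathcal L(p+cw,gw)=\mathcal L(p,w)\operatorname{Ber}g,$$
$$\frac{\partial^2\mathcal L}{\partial P_I^K\partial P_J^L}+(-1)^{\tilde I\tilde J+(\tilde I+\tilde J)\tilde L}\frac{\partial^2\mathcal L}{\partial P_J^K\partial P_I^L}=0. \tag{2}$$
Its degree is $r|s=(n+k-a)\,|\,(m+l-b)$. The odd–odd blocks of $P$ and $w$ have ranks $b$ and $l$. The first block cuts out a subspace of $E_x\oplus\mathbb R^l$, whose projection to $E_x$ is the associated $s$-plane. A *dual form* is a mixed form with $k=l=0$.

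We use the following results of [V2, V3].

**(F1) Stabilization.** The formulas
$$(\sigma\mathcal L)\begin{pmatrix}P_1&P_2\\ w_1&w_2\end{pmatrix}=\mathcal L(P_1-P_2w_2^{-1}w_1)\operatorname{Ber}w_2,\qquad (\tau L)\binom pw=L(wp^{-1})\operatorname{Ber}p$$
define degree-preserving isomorphisms, and $(\tau^{-1}\mathcal L)(v)=\mathcal L\binom1v$. Stable forms are mixed forms modulo the maps $\sigma$. They are therefore identified with straight forms for $r\ge0$, and with dual forms for $r\le n$.

**(F2) Operators.** The following operators preserve mixed forms and commute with $\sigma$:
$$d\mathcal L=(-1)^{k+\tilde A\tilde K}w_{k+1}^K\,\partial_A\frac{\partial\mathcal L}{\partial p_A^K},\qquad
e(\alpha)\mathcal L=(-1)^{k+\tilde\alpha\tilde A}\alpha_Aw_{k+1}^K\frac{\partial\mathcal L}{\partial p_A^K},$$
$$e(X)\mathcal L=(-1)^kX^A\Big(p_A^{a+1}-(-1)^{\tilde I\tilde K}p_A^KP_I^{a+1}\frac{\partial}{\partial P_I^K}\Big)\mathcal L,$$
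$$\delta_X\mathcal L=X^A\partial_A\mathcal L-(-1)^{\tilde A\tilde X}(\partial_AX^B)\,p_B^K\frac{\partial\mathcal L}{\partial p_A^K}+(-1)^{\tilde A(\tilde X+1)}(\partial_AX^A)\,\mathcal L .$$
Here $\alpha$ is a 1-form, $X$ is a vector field, and $\delta_X$ is the Lie derivative. On straight forms with $r>0$, one has $e(X)=(-1)^{r-1}X^A\partial/\partial v_r^A$. On straight forms, $d$ is the Voronov–Zorich differential, which commutes with pull-backs.

**(F3) Cartan calculus.** On stable forms,
$$d^2=0,\qquad d(fL)=f\,dL+e(df)L,\qquad d\,e(X)+e(X)\,d=\delta_X,$$
$$e(X)e(\alpha)+(-1)^{\tilde X\tilde\alpha}e(\alpha)e(X)=\langle X,\alpha\rangle .$$
The analogous brackets for two vector fields or two 1-forms vanish. We often write $\alpha L$ for $e(\alpha)L$.

None of these substitutions or differential operators moves the associated point of $G_s(M)$. The statements are local there and hold over any open $U$; the examples in [V3] themselves have poles. Forms of the second kind are obtained by tensoring with the orientation sheaf of the tautological bundle, so (F1)–(F3) hold for them too.

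## 3. Proof of Theorem A

The idea is to realize a form of negative degree on $M$ as a straight form on $M\times\mathbb R^k$. We suppress $U$ from the notation.

**Lemma 1.** *There is an injective map $j:\mathbf\Omega^{r|s}(M)\to\mathbf\Omega^{r|s}(M\times\mathbb R)$ with the following properties.*

1. *It commutes with $d$, with functions on $M$, and with $e(\alpha)$ and $e(X)$ for $\alpha,X$ on $M$.*
2. *For $r\ge0$, it is the pull-back by the projection.*
3. *The form $j^kL$ is invariant under affine changes of the coordinates $z^1,\dots,z^k$ of $\mathbb R^k$.*
4. *For open $O\subset\mathbb R^k$, every stable form on $M\times O$ is uniquely a sum $\sum_I dz^I\,j^k(L_I(z))$ over increasing multi-indices, where the $L_I(z)$ are smooth families of stable forms on $M$.*

*Proof.* Represent $L$ by a mixed form in which $w$ has at least one even row. Regard the first even row of $w$ as the row $p_z$ belonging to the new coordinate, and multiply by $(-1)^r$. The result satisfies (2) on $M\times\mathbb R$. This operation is injective and commutes with $\sigma$ and with coordinate changes on $M$. It defines $j$.

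In the formulas for $d$, $e(\alpha)$ and $e(X)$, renaming the row changes only the sign $(-1)^k$. The factor $(-1)^r$ compensates for this, which proves (1).

For (2), use the representative $\sigma_{1|0}\tau L$, where $\sigma_{1|0}$ adds one even row and column. To evaluate $\tau^{-1}jL$ at $(v,u)$, put $p=(1,0)$, take $(0,1)$ as the first even row of $w$, and take $(v,u)$ as its other rows. Moving $(0,1)$ past the other $r$ even rows cancels $(-1)^r$. Then (F1) gives the value $L(v)$.

A linear change of $z$ transforms the rows $p_{z^i}$. By (2) this produces a determinant, which cancels the one from the volume form. Translation invariance is clear. This proves (3).

It suffices to prove (4) for $k=1$. Put $\epsilon=e(dz)$ and $\iota=e(\partial_z)$. Since $\epsilon^2=\iota^2=0$ and $\epsilon\iota+\iota\epsilon=1$, every form is uniquely $\mathcal L_0+\epsilon\mathcal L_1$ with $\iota\mathcal L_i=0$. Neither operator differentiates in $z$. So it remains to show that a $z$-independent form $\mathcal L$ is in the image of $j$ exactly when $\iota\mathcal L=0$.

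By (F3) and (F2),
$$\epsilon\iota\mathcal L=\delta_{z\partial_z}\mathcal L=\mathcal L-p_z^K\,\partial\mathcal L/\partial p_z^K .$$
The row $p_z$ is unrestricted in the domain of $\mathcal L$. Hence $\iota\mathcal L=0$ if and only if $\mathcal L$ is linear in $p_z$. Forms in the image of $j$ have this property.

Conversely, suppose $\iota\mathcal L=0$, and choose a representative with $l=0$. It is linear in $p_z$ and in each row of $w$, and alternating in the latter. It vanishes when $p_z$ equals a row of $w$, by invariance under $p\mapsto p+cw$. Thus it is alternating in all these rows together. Moreover,
$$\delta_{x^B\partial_z}\mathcal L=e(dx^B)\iota\mathcal L=0.$$
By (F2), this says that adding a multiple of $p_z$ to $p_B$ does not change $\mathcal L$. So (2) holds with $p_z$ regarded as a row of $w$. ∎

Define
$$\Sigma_kL=dz^k\cdots dz^1\,j^kL.$$
By Lemma 1, $\Sigma_k$ identifies $\mathbf\Omega^{r|s}(M)$ with the forms of degree $(r+k)|s$ on $M\times\mathbb R^k$ that are invariant under translations of $z$ and are multiplied by $\lambda^k$ under $z\mapsto\lambda z$.

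If $r+k\ge0$, these are straight forms, and $(f\times\mathrm{id})^*$ preserves the two conditions. We can therefore define $f^*$ by
$$\Sigma_k(f^*L)=(f\times\mathrm{id})^*\Sigma_kL. \tag{3}$$
On straight forms, pull-backs commute with $j$ by Lemma 1(2), and with $e(dz)=[d,z]$. Hence (3) is independent of $k$ and agrees with the usual pull-back for $r\ge0$. It is visibly functorial.

The map $\Sigma_k$ commutes with functions on $M$, and it commutes with $d$ and $e(X)$ up to the sign $(-1)^k$. Taking $r+k>0$ reduces the compatibility of $f^*$ with these operations to the case of straight forms. Compatibility with differential forms follows from the Leibniz rule.

Finally, $\frac d{dt}i_t^*=i_t^*\delta_{\partial_t}$ holds on straight forms, and hence on all forms by (3). Thus
$$\frac d{dt}f_t^*=i_t^*\big(d\,e(\partial_t)+e(\partial_t)\,d\big)\mathbf f^*=dh_t+h_td .$$
Integration over $[0,1]$ gives homotopy invariance. This proves Theorem A. ∎

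By Lemma 1(1) and (3), the forms $\Sigma_kjL$ and $j\Sigma_kL$ agree after reordering the new coordinates. So $j$ is the pull-back by the projection in every degree. In particular, the form in Lemma 1(4) restricts to $L_\emptyset(z)$ on $M\times\{z\}$.

## 4. Constant forms on $\mathbb R^{0|m}$

Let $W=\mathbb R^m$ with its Euclidean structure, let $\xi^\mu$ be the coordinates on $\Pi W$, and put $q=m-s$. Let $\mathcal F^r=\mathcal F^r(W,s)$ be the space of everywhere defined stable $r|s$-forms on $\Pi W$ that are independent of $\xi$.

Put $y^\mu=e(d\xi^\mu)$ and $\iota_\mu=e(\partial_\mu)$. These have degrees $+1$ and $-1$. By (F3), on $\mathcal F=\bigoplus_r\mathcal F^r$ we have
$$[y^\mu,y^\nu]=[\iota_\mu,\iota_\nu]=0,\qquad[\iota_\nu,y^\mu]=\delta^\mu_\nu,\qquad\delta_{\xi^\mu\partial_\nu}=y^\mu\iota_\nu, \tag{4}$$
with ordinary commutators. Thus $\mathcal F$ is a module over the Weyl algebra, and this module structure determines the action of $\mathfrak{gl}(W)$.

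### 4.1. Components

**Lemma 2.** *For $r\ge1$, the map $L\mapsto\varphi_{\mu_1\dots\mu_r}=\iota_{\mu_1}\cdots\iota_{\mu_r}L$ identifies $\mathcal F^r$ with the smooth symmetric tensor functions of an $s$-frame $v=(v_1,\dots,v_s)$ in $W$ such that*
$$\varphi(gv)=(\det g)^{-1}\varphi(v),\qquad v_i^\mu\varphi_{\mu\mu_2\dots\mu_r}=0,\qquad
\frac{\partial\varphi_{\mu\mu_2\dots\mu_r}}{\partial v_i^\nu}=\frac{\partial\varphi_{\nu\mu_2\dots\mu_r}}{\partial v_i^\mu}. \tag{5}$$
*For the second kind, replace $\det g$ by $|\det g|$.*

*Proof.* The $r$ even vectors have odd components $\eta_a^\mu$, and the $s$ odd vectors have even components $v_i^\mu$. Covariance under $GL(r)\times GL(s)$ says that
$$L=\eta_1^{\mu_1}\cdots\eta_r^{\mu_r}\varphi_{\mu_1\dots\mu_r}(v),$$
with $\varphi$ symmetric and satisfying the first condition. By (F2), $\iota_\mu$ sets the last index equal to $\mu$.

Covariance under the odd elementary matrices says that $v_i^\mu\,\partial L/\partial\eta_a^\mu=0$ and $\eta_a^\mu\,\partial L/\partial v_i^\mu=0$. These are the second and third conditions.

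Since all columns are odd, the differential equations in (1) say that $\partial^2L/\partial v_F^\mu\partial v_G^\nu$ is symmetric in $\mu,\nu$ for any two rows $F,G$. For two $\eta$-rows this follows from the symmetry of $\varphi$. For an $\eta$-row and a $v$-row it is the third condition. For two $v$-rows, the third condition makes $\partial^2\varphi_{\lambda\dots}/\partial v_i^\mu\partial v_k^\nu$ symmetric in $(\lambda,\mu)$ and in $(\lambda,\nu)$, hence in $(\mu,\nu)$. ∎

On $\Pi W$, the conditions (2) for dual forms are the same conditions with $(W^*,q)$ in place of $(W,s)$. By (F1) and (F2), $\sigma^{-1}e(d\xi^\mu)$ is, up to sign, differentiation in the $\mu$-component of the last even covector. This gives a duality
$$\mathcal F^{-r}(W,s)\cong\mathcal F^r(W^*,q)\otimes\mathrm{Vol}\qquad(r\ge0), \tag{6}$$
under which $y^\mu$, for $r>0$, becomes a contraction up to an overall sign. Here $\mathrm{Vol}\cong(\Lambda^mW^*)^*$ is the line of constant Berezin volume forms. The isomorphism is equivariant under $GL(W)$ for the first kind, and under its identity component for the second.

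We record the consequences that will be used.

* If $r>0$, the operators $\iota_\mu$ have no common kernel on $\mathcal F^r$. If $r<0$, the operators $y^\mu$ have none.
* The Euler field $\mathcal E=\xi^\mu\partial_\mu$ acts on $\mathcal F^r$ by $\delta_{\mathcal E}=r-s$.
* If $s=m$, then $\mathcal F^r=0$ for $r>0$. If $s=0$, then $\mathcal F^r=0$ for $r<0$.
* Each $\mathcal F^r$ is a Fréchet space, being a closed subspace of the smooth sections of a vector bundle on the Grassmannian. The group $GL(W)$ acts smoothly, and the operators in (4) are continuous.

### 4.2. Rotation types

The next argument belongs to the harmonic analysis of John's equations and Radon transforms; compare [Gr, DM]. The relations (4) let us apply it in all degrees at once. Let $\mathcal H_l$ denote the complex harmonic polynomials of degree $l$ on $W$.

**Lemma 3.** *Let $m\ge4$. Every finite-dimensional irreducible $SO(m)$-submodule of $\mathcal F^r\otimes\mathbb C$ is isomorphic to some $\mathcal H_l$. For the first kind with $2\le s\le m-2$, we have $\mathcal F=0$.*

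*Proof.* The rotation generators $J_{\mu\nu}=y^\mu\iota_\nu-y^\nu\iota_\mu$ satisfy
$$J_{12}J_{34}-J_{13}J_{24}+J_{14}J_{23}=0,$$
as one sees by expanding and using (4). The left side is a nonzero multiple of the difference of the Casimir elements of the two simple factors of $\mathfrak{so}(4)$.

A highest vector of weight $(\lambda_1,\lambda_2,\dots)$ for $SO(m)$ is a highest vector for this $\mathfrak{so}(4)$, with spins $j_\pm=(\lambda_1\pm\lambda_2)/2$. Hence
$$0=j_+(j_++1)-j_-(j_-+1)=\lambda_2(\lambda_1+1).$$
So $\lambda_2=0$, and dominance gives the weight $(l,0,\dots,0)$.

Now take the first kind with $s,q\ge2$, and suppose $\mathcal F^0\ne0$. By the Peter–Weyl theorem, its complexification contains an irreducible $O(m)$-module. By the first part, this is $\mathcal H_l$ or $\mathcal H_l\otimes\det$.

Evaluation at the standard frame is a nonzero functional on this module, because $O(m)$ is transitive on the Grassmannian. The functional transforms under $O(s)\times O(q)$ by the determinant of the first factor. Since $\mathcal H_l$ is self-dual, it contains a nonzero polynomial that transforms by the determinant of one of the two factors. This is impossible: for $k\ge2$, the groups $SO(k)$ and $O(k)$ have the same orbits on $\mathbb R^k$.

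Thus $\mathcal F^0=0$. The absence of common kernels then gives $\mathcal F=0$. ∎

### 4.3. The case $q=1$

Take the first kind with $s=m-1\ge1$. Let $\mathcal N^r$ be the space of smooth functions $h:W^*\setminus0\to\mathrm{Vol}$ such that
$$h(\lambda\pi)=\lambda^{-r-1}h(\pi)\qquad\text{for all }\lambda\ne0.$$
On $\mathcal N=\bigoplus_r\mathcal N^r$, put $y^\mu=-\partial/\partial\pi_\mu$ and $\iota_\mu=\pi_\mu$. Then (4) holds for the natural action of $GL(W)$. Also $\mathcal N^0=\mathcal F^0$, since the differential equations (2) are vacuous for a single odd covector.

**Lemma 4.** *The equality $\mathcal N^0=\mathcal F^0$ extends to a graded, $GL(W)$-equivariant map $\Phi:\mathcal N\to\mathcal F$ that commutes with all $y^\mu$ and $\iota_\mu$. It is injective in degrees $r\ge0$.*

*Proof.* Put $\pi(v)=\det(v_1,\dots,v_{m-1},\,\cdot\,)$. The straight form corresponding to $h\in\mathcal N^0$ is a fixed nonzero multiple of $h(\pi(v))$. Indeed, both this formula and $\tau^{-1}\sigma$ are equivariant isomorphisms between the same homogeneous line bundles.

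For $r>0$ and $h\in\mathcal N^r$, define $\Phi h$ by
$$\iota_{\mu_1}\cdots\iota_{\mu_r}\Phi h=\pi_{\mu_1}\cdots\pi_{\mu_r}h .$$
The first two conditions of (5) are clear. The third asks that $u(\pi(v))\,\pi_\mu(v)\,dv_i^\mu$ be closed when only $v_i$ varies, where $u$ is homogeneous of degree $-2$. This 1-form descends to the two-dimensional quotient of $W$ by the other rows. There it has the form $u_1(x_1,x_2)(x_1dx_2-x_2dx_1)$ with $u_1$ of degree $-2$, and it is closed by Euler's identity. Injectivity in these degrees is clear.

For $r>0$ and $h\in\mathcal N^{-r}$, define $\Phi h$ by
$$y^{\mu_1}\cdots y^{\mu_r}\Phi h=(-1)^r\frac{\partial^rh}{\partial\pi_{\mu_1}\cdots\partial\pi_{\mu_r}} .$$
The right side satisfies (5) for the pair $(W^*,1)$. In particular, the second condition is Euler's identity for the derivatives of order $r-1$, which have degree $0$. So $\Phi h$ exists by (6).

By construction, $\Phi$ is equivariant, commutes with $\iota_\mu$ on positive degrees, and commutes with $y^\mu$ on negative degrees. By equivariance and (4), it commutes with $y^\mu\iota_\nu$ and $\iota_\nu y^\mu$. If $\deg h\ge0$, then
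$$\iota_\nu\Phi(y^\mu h)=\Phi(\iota_\nu y^\mu h)=\iota_\nu y^\mu\Phi h$$
for every $\nu$, so $\Phi(y^\mu h)=y^\mu\Phi h$. Interchanging the roles of $y$ and $\iota$ gives $\Phi(\iota_\nu h)=\iota_\nu\Phi h$ for $\deg h\le0$. ∎

## 5. The cohomology of a point

Let $\mathcal K=\mathbf\Omega^{\bullet|s}(\Pi W)$. Identify $\mathcal K^r$ with $\Lambda W^*\otimes\mathcal F^r$ by sending $f\otimes L$ to $(-1)^{i(i-1)/2}f(\xi)L$ for $f\in\Lambda^iW^*$. This sign absorbs the anticommutation of $\xi$ with $y$ and $\iota$, and we get
$$d=\partial_\mu\otimes y^\mu,\qquad e(\xi^\mu\partial_\nu)=\xi^\mu\otimes\iota_\nu, \tag{7}$$
with ordinary tensor products of operators.

**Proposition 5.** *The space $H(\mathcal K)$ has the following basis. Each class transforms under $O(m)$ by the indicated character.*

| case | class | degree | character |
|---|---|---|---|
| first kind, $s\in\{0,1,m-1,m\}$; or second kind, $s=0$ | $\Theta$ | $0$ | $1$ |
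| second kind, $s=m>0$ | $\Theta$ | $0$ | $\det$ |
| first kind, $s=m-1$, $m$ even | $\mathsf A$ | $s$ | $\det$ |
| first kind, $s=m-1$, $m\ge4$ even | $\mathsf B$ | $s-1$ | $\det$ |
| second kind, $0<s<m$, $s$ even | $\mathsf A$, $\mathsf B$ | $s$, $s-1$ | $1$ |

*Proof.* **Step 1: reduction to invariants.** The null-homotopic operator $\delta_{\mathcal E}$ acts on $\Lambda^iW^*\otimes\mathcal F^r$ by $i+r-s$. So only the part with $r=s-i$ contributes to cohomology.

Choose a bounded Borel map $g\mapsto X(g)$ from $SO(m)$ to its Lie algebra with $\exp X(g)=g$. Then
$$\int_{SO(m)}\int_0^1e(X(g))\,\exp(tX(g))^*\,dt\,dg$$
is a homotopy between the identity and averaging over $SO(m)$. Therefore $H(\mathcal K)$ is the cohomology of the complex
$$C_m\to C_{m-1}\to\dots\to C_0,\qquad C_i=(\Lambda^iW^*\otimes\mathcal F^{s-i})^{SO(m)},$$
where $C_i$ has degree $s-i$.

If $s=0$, this complex is spanned by $\Theta=1$. If $s=m$, it is spanned by $\Theta=\xi^1\cdots\xi^m/\det v$, with $|\det v|$ for the second kind.

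Assume from now on that $0<s<m$. For the first kind, Lemma 3 lets us assume also that $s=1$ or $q=1$. If $2\le i\le m-2$, every constituent of $\Lambda^iW^*\otimes\mathbb C$ has $\lambda_2\ne0$. Lemma 3 then gives $C_i=0$.

**Step 2: the spaces $C_0$ and $C_1$.** Call $(s,q)$ *special* if the kind is second and $s$ is even, or if the kind is first, $q=1$ and $s$ is odd. Put $\varepsilon=1$ for the first kind and $\varepsilon=0$ for the second. We claim:

* $C_0$ is spanned by a nonzero element $\mathsf A$ of character $\det^\varepsilon$ if $(s,q)$ is special, and is zero otherwise.
* $C_1$ has a basis consisting of $\mathsf B=e(\mathcal E)\mathsf A$, when $(s,q)$ is special, and the $O(m)$-invariant element $\Theta=\sum_\mu\xi^\mu v^\mu/|v|^2$, when the kind is first and $s=1$.

We first prove the upper bounds. Each $C_i$ splits according to the characters $\chi\in\{1,\det\}$ of $O(m)$. Write $W=S\oplus Q$ with $S=\mathbb R^s$. An element of character $\chi$ is determined by its value at the standard frame of $S$. By Lemma 2, for $i=0,1$ this value lies in $\Lambda^iW^*\otimes\operatorname{Sym}^{s-i}Q^*$. It transforms under $O(S)\times O(Q)$ by $\chi\cdot\det_S^\varepsilon$.

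For $i=0$, the group $O(S)$ acts trivially, so $\chi=\det^\varepsilon$. The value is a polynomial of degree $s$ in $u\in Q$, of character $\det_Q^\varepsilon$. If $\varepsilon=0$, it is a multiple of $|u|^s$, and $s$ is even. If $\varepsilon=1$, it requires $q=1$ and is a multiple of $u^s$, with $s$ odd.

For $i=1$, consider the two summands of $(S^*\oplus Q^*)\otimes\operatorname{Sym}^{s-1}Q^*$.

A nonzero component in the first summand forces $s=1$, by $SO(S)$-invariance. Then $O(Q)$ acts trivially on it, so $\chi=1$ and $\varepsilon=1$. This contributes at most one dimension.

A nonzero component in the second summand forces $\chi=\det^\varepsilon$. It is a polynomial 1-form on $Q$ with coefficients of degree $s-1$ and character $\det_Q^\varepsilon$. If $\varepsilon=0$, it is a multiple of $|u|^{s-2}\,u\cdot du$, with $s$ even. If $\varepsilon=1$ and $q\ge2$, then $s=1$ and it is an $SO(Q)$-invariant covector, hence zero. If $\varepsilon=1$ and $q=1$, it is a multiple of $u^{s-1}du$, with $s$ odd.

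We now prove existence. The element $\Theta$ is a form because the differential equations (1) are vacuous in degree $0|1$ on $\Pi W$. In the special case of the first kind, $m$ is even, and we take $\mathsf A=\Phi(|\pi|^{-m})$.

For the second kind, take the Baranov–Schwarz transform [BS] of a Gaussian:
$$\varphi_{\mu_1\dots\mu_s}(v)=\int_{\mathbb R^s}(\partial_{\mu_1}\cdots\partial_{\mu_s}\gamma)(t^iv_i)\,dt,\qquad\gamma(x)=e^{-|x|^2}\quad(x\in W).$$
The three conditions (5) follow from a change of variables, from the vanishing of the integral of a $t^i$-derivative, and from the symmetry of derivatives, respectively. The tensor is $O(m)$-invariant. At the standard frame, $\varphi_{m\dots m}$ is a positive multiple of the $s$-th derivative of $e^{-u^2}$ at $0$. This is nonzero for even $s$.

In both cases $\mathsf B=\xi^\mu\otimes\iota_\mu\mathsf A$ is nonzero, since $\mathsf A$ has positive degree. This proves the claim.

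**Step 3: the spaces $C_m$ and $C_{m-1}$.** Use primes for the objects of Step 2 attached to $(W^*,q)$, and put $\omega=\xi^1\cdots\xi^m$. By (6), the assignments
$$\omega\otimes L\mapsto L,\qquad\partial_\mu\omega\otimes L^\mu\mapsto\xi'_\mu\otimes L^\mu$$
identify $C_m$ with $C_0'$ and $C_{m-1}$ with $C_1'$. For the first kind they are $O(m)$-equivariant, since $\Lambda^mW^*\otimes\mathrm{Vol}$ is trivial. By (7), they turn $d:C_m\to C_{m-1}$ into $\pm e(\mathcal E')$.

So these two spaces have a basis consisting of a pair $\mathsf A',\mathsf B'$ with $d\mathsf A'=\pm\mathsf B'$, if $(q,s)$ is special, and an element $\Theta'$ of degree $0$, if the kind is first and $q=1$.

**Step 4: the differential.** We have $d\mathsf A=0$ by (7), and $d\mathsf B=\delta_{\mathcal E}\mathsf A=0$. For the first kind, the $O(m)$-invariant part of $C$ is one-dimensional, spanned by $\Theta$ or $\Theta'$. It is a direct summand of the complex, so it survives in cohomology. We call its generator $\Theta$.

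If $m\ge3$, the indices $0,1,m-1,m$ are distinct. The pair $\mathsf A',\mathsf B'$, when present, cancels, and the other basis elements survive.

If $m=2$, then $C=0$ for the second kind. For the first kind, $\mathsf B$ and $\mathsf B'$ both span the $\det$-component of $C_1$. So $\mathsf B$ is exact, and only $\Theta$ and $\mathsf A$ survive. ∎

**Lemma 6.** *For the first kind with $s=m-1\ge1$, there is an $O(m)$-equivariant chain map $\Psi:\Omega(\mathbb P(W^*))\to\mathcal K$ that intertwines contraction by $X$ with $e(X)$ for all $X\in\mathfrak{so}(m)$. It maps $H(\mathbb P(W^*))$ isomorphically onto the span of $\Theta$ and, for even $m$, $\mathsf A$.*

*Proof.* The $\mathbb R^\times$-invariant $i$-forms on $W^*\setminus0$ have coefficients in $\mathcal N^{i-1}$, once $\mathrm{Vol}$ is trivialized dually to $\omega$. Define
$$T(h\,d\pi_{\mu_1}\wedge\dots\wedge d\pi_{\mu_i})=(-1)^i\,\partial_{\mu_1}\cdots\partial_{\mu_i}\omega\otimes\Phi h .$$
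This map is equivariant. It carries the operators
$$d\pi_\mu\wedge,\qquad i_{\partial/\partial\pi_\mu},\qquad\partial/\partial\pi_\mu,\qquad\pi_\mu$$
to $-\partial_\mu$, $-\xi^\mu$, $-y^\mu$, $\iota_\mu$, respectively. The field $\xi^\mu\partial_\nu$ induces the field $-\pi_\nu\,\partial/\partial\pi_\mu$ on $W^*$. By (7), $T$ therefore commutes with differentials and contractions.

Put $\Psi(\beta)=T(\beta\wedge d\log|\pi|)$. The form $d\log|\pi|$ is closed, is $O(m)$-invariant, and vanishes on rotation fields. So $\Psi$ has the stated compatibilities. It is injective by Lemma 4.

Consequently $\Psi(1)$ is a nonzero $O(m)$-invariant element of $C_{m-1}$, hence a multiple of $\Theta$. For even $m$, the image of the invariant volume form is a nonzero element of $C_0$, hence a multiple of $\mathsf A$. ∎

## 6. Proof of Theorem B

Write $M=\Pi E$, and choose a metric and a metric connection on $E$. Let $\mathfrak g=\mathfrak{so}(m)$, regarded as a Lie algebra of linear vector fields on $\Pi W$, with basis $X_k$. Let $\underline{\mathcal K}$ be the bundle with fibre $\mathcal K$ associated with the orthonormal frames of $E$. We use the Cartan model and the conjugation of Mathai and Quillen [MQ].

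**Step 1: the differential in terms of the connection.** Over a trivializing coordinate ball $O\subset M_0$, Lemma 1 gives
$$\mathbf\Omega^{\bullet|s}(M|_O)=\Omega(O;\mathcal K),\qquad d=d_O+d_{\mathcal K}. \tag{8}$$
Together with Lemma 3, this proves the vanishing of forms asserted in the second row of Theorem B. The usual radial homotopy shows that restriction to the central fibre is a quasi-isomorphism $\Omega(O;\mathcal K)\to\mathcal K$.

Write the horizontal lift of $\partial_a$ as $\partial_a-\Gamma_a$, and put
$$\Gamma=dx^a\,\Gamma_a=\Gamma^kX_k,\qquad Z=\Gamma^ke(X_k).$$
The operator $Z$ is nilpotent of degree zero. By (F3), $[e(\partial_a),Z]=e(\Gamma_a)$ and $[e(\Gamma_a),Z]=0$. Hence
$$e(\partial_a-\Gamma_a)\exp Z=(\exp Z)\,e(\partial_a).$$
Thus $\exp Z$ takes a $\mathcal K$-valued function to the unique form that has those restrictions to the fibres and is killed by all horizontal contractions. This description does not depend on the trivialization, and $\exp Z$ is $\Omega(O)$-linear. So the local maps glue to an isomorphism
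$$\Omega(M_0;\underline{\mathcal K})\cong\mathbf\Omega^{\bullet|s}(M).$$

Cartan's identity and the relation $[\delta_X,e(Y)]=e([X,Y])$ give
$$[d,Z]=(d\Gamma^k)\,e(X_k)-\Gamma^k\delta_{X_k},\qquad[[d,Z],Z]=-\Gamma^k\Gamma^l\,e([X_k,X_l]),$$
and the next commutator vanishes. The differential therefore becomes
$$D=\exp(-Z)\,d\,\exp Z=\nabla+d_{\mathcal K}+R^ke(X_k). \tag{9}$$
Here $\nabla=d_O-\Gamma^k\delta_{X_k}$ is the induced connection, and $R=R^kX_k=d\Gamma-\frac12[\Gamma,\Gamma]$ is its curvature up to sign. The Bianchi identity reads $\nabla R=0$.

**Step 2: extending classes from the fibre.** Let $\kappa_0\in\mathcal K^c$ be closed, with $O(m)$-character $\chi$. On polynomial maps $\kappa:\mathfrak g\to\mathcal K$ that are equivariant up to $\chi$, define $(b\kappa)(X)=e(X)\kappa(X)$. Equivariance gives $\delta_X\kappa(X)=0$. Hence $b^2=0$ and $d_{\mathcal K}b+b\,d_{\mathcal K}=0$.

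We seek such maps $\kappa_i:\mathfrak g\to\mathcal K^{c-2i}$, homogeneous of degree $i$, with
$$d_{\mathcal K}\kappa_i=-b\kappa_{i-1}\qquad(i\ge1).$$
Inductively, the right side is closed. Its class is an $SO(m)$-invariant element of
$$\operatorname{Sym}^i\mathfrak g^*\otimes H^{c+1-2i}(\mathcal K). \tag{10}$$
If this class vanishes, averaging a primitive against $\chi$ gives $\kappa_i$.

By Proposition 5, all the obstructions vanish in the following cases.

* For $\Theta$, and for $\mathsf B$ of the second kind, there is no cohomology in lower degrees.
* For $\mathsf A$ of the second kind, only $i=1$ can contribute. Here $m\ge3$, so $(\mathfrak g^*)^{SO(m)}=0$.
* For $\mathsf B$ of the first kind, the degrees in (10) are odd and smaller than $m-1$. The cohomology lies in degrees $0$, $m-2$ and $m-1$, with $m$ even.

In these cases put $\hat\kappa=\sum_i\kappa_i(R)$. The sum is finite, since the terms with $2i>n$ vanish. Equivariance and the Bianchi identity give $\nabla\hat\kappa=0$, so $D\hat\kappa=0$ by (9).

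The form $\hat\kappa$ is globally defined, with coefficients in the local system $\chi_E$. Here $\chi_E=\mathbb R$ if $\chi=1$, and $\chi_E=\mathrm{or}_E$ if $\chi=\det$. It restricts to $\kappa_0$ on each fibre. We obtain a chain map
$$\Omega^{\bullet-c}(M_0;\chi_E)\to\mathbf\Omega^{\bullet|s}(M),\qquad\beta\mapsto\beta\,\hat\kappa. \tag{11}$$

**Step 3: the projective bundle.** Take the first kind with $s=m-1\ge1$. The calculation of Step 1 applies verbatim to ordinary forms on the associated bundle $\mathbb P(E^*)$, with $\Omega(\mathbb P(W^*))$ in place of $\mathcal K$. By Lemma 6, applying $\Psi$ fibrewise commutes with each of the three terms of (9). This gives a chain map
$$\Omega(\mathbb P(E^*))\to\mathbf\Omega^{\bullet|s}(M). \tag{12}$$

**Step 4: conclusion.** For the first kind with $s=m-1\ge1$, take the map (12), and add the map (11) for $\mathsf B$ if $m\ge4$ is even. In every other case, take the sum of the maps (11) over the basis in Proposition 5.

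This is a morphism between complexes of fine sheaves on $M_0$. Over a trivializing ball, the cohomology of each side is computed by restriction to a fibre. By Proposition 5 and Lemma 6, the morphism is a quasi-isomorphism there.

Its cone is therefore an exact complex of fine sheaves. The cone need not be bounded below, but its cocycle sheaves $\mathcal Z^r$ satisfy
$$H^1(M_0,\mathcal Z^r)\cong H^2(M_0,\mathcal Z^{r-1})\cong\dots\cong H^{n+1}(M_0,\mathcal Z^{r-n})=0,$$
because $\dim M_0=n$. So the cone is exact on global sections, and our map is an isomorphism in cohomology. Reading off the degrees and characters in Proposition 5 gives the table of Theorem B. ∎

## 7. Proof of Theorem C

(1) Choose a complement $E=E'\oplus E''$, and identify $M$ with $\Pi E$. The planes in $U$ are the graphs of linear maps $E'_x\to E''_x$. Multiplication of $E''$ by $t$ takes the graph of $\phi$ isomorphically onto the graph of $t\phi$, including when $t=0$. So it is a homotopy of morphisms of pairs.

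Hence $(M,U)$ is homotopy equivalent to $\Pi E'$ with its full Grassmann bundle. By Theorem A,
$$H^{r|s}(M,U)\cong H^{r|s}(\Pi E').$$
Since $E'$ has rank $s$, the rows $s=m$ of Theorem B give the result.

(2) Fix $(x,S)\in G_s(M)$ and a complement $Q$ to $S$. In a local trivialization, this point has a basis of neighbourhoods $O\times V$. Here $O$ is a coordinate ball centred at $x$, and $V$ is a ball centred at $0$ in $\operatorname{Hom}(S,Q)$.

The maps
$$(x',\xi_S,\xi_Q)\mapsto(tx',\xi_S,t\xi_Q),\qquad0\le t\le1,$$
give a deformation retraction of the pair $(M|_O,O\times V)$ onto $\Pi S$. (Composing with a smooth map $\mathbb R\to[0,1]$ gives a homotopy in our sense.) By Theorem A and Proposition 5, the cohomology over $O\times V$ is one-dimensional and lies in degree $0$.

It remains to identify the cohomology sheaf in degree $0$. For the first kind, the generator $\Theta=\xi^1\cdots\xi^s/\det v$ of $H^{0|s}(\Pi S)$ is independent of the basis of $S$. A closed form $L$ of degree $0$ therefore defines a function $c_L$ on its domain by
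$$[L|_{\Pi S}]=c_L(x,S)\,[\Theta].$$
A smooth path of planes lifts to a path of frames, and hence to a homotopy of embeddings of $\mathbb R^{0|s}$. By Theorem A, $c_L$ is locally constant. The map $[L]\mapsto c_L$ is a morphism to the constant sheaf $\mathbb R$, and it is an isomorphism on the neighbourhoods above.

For the second kind, $\Theta$ changes sign with the orientation of $S$. The same argument gives the orientation sheaf of the tautological bundle. ∎
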